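\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\title{A Short Derivation of the Multifractal Spectra\\
of L\'evy Multistable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newcommand\E{{\sf E}}
\renewcommand\P{{\sf P}}
\newcommand\R{\mathbf{R}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Le Gu\'evel and L\'evy V\'ehel on the
multifractal spectra of multistable L\'evy motions. One bound on sums of signs of
jumps yields, after an integration by parts, the H\"older exponents of both versions
of the process at all times. The dimensions of the level sets are then read from the
law of a random point whose binary digits are alternately tossed and copied from a
jump time. No ubiquity theorem is needed. For the version with independent increments,
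the large deviation and Legendre spectra follow from a two-sided estimate of the
distribution function of one increment.
\end{abstract}

\section{Introduction and background}

A multifractal spectrum records how often each degree of irregularity occurs along a
path. The Hausdorff spectrum does so with pointwise exponents, whereas the large
deviation and Legendre spectra use increments over finer and finer grids
\cite{Falc,LVV}. The Hausdorff spectrum of a L\'evy process was found by Jaffard
\cite{J99}, and Balan\c{c}a \cite{Bal} gave another proof together with finer results.
Jump processes whose index varies along the path are treated in \cite{BFJS,Yang}.

Multistable processes, which go back to \cite{FLV}, look locally like stable processes
with an index that depends on time. Le Gu\'evel and L\'evy V\'ehel \cite{LGLV}
determined the spectra of the multistable L\'evy motions. Their two main results are
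Theorems \ref{thH} and \ref{thG} below, and our purpose is to prove both more simply,
under the same hypotheses. The data are as follows:
\begin{itemize}
\item a $\mathcal{C}^1$ function $\alpha:[0,1]\to(1,2)$, with minimum $c$ and maximum $d$;
\item the arrival times $\Gamma_1<\Gamma_2<\cdots$ of a Poisson process of rate one;
\item independent uniform points $V_1,V_2,\ldots$ of $[0,1]$;
\item independent fair signs $\gamma_1,\gamma_2,\ldots$
\end{itemize}
The three sequences are mutually independent. For $1<u<2$, the quantity
\[
C_u=\Big(\int_0^\infty x^{-u}\sin x\,dx\Big)^{-1}
=\frac{1-u}{\Gamma(2-u)\cos(\pi u/2)}
\]
is a smooth positive function of $u$ \cite[Section 1.2]{ST}. With
$w(s,y)=(C_{\alpha(s)}/y)^{1/\alpha(s)}$, the two multistable L\'evy motions on $[0,1]$ are
\begin{equation}\label{series}
B(t)=\sum_{i\ge1}\gamma_i\,w(V_i,\Gamma_i)\one_{V_i\le t},\qquad
D(t)=\sum_{i\ge1}\gamma_i\,w(t,\Gamma_i)\one_{V_i\le t}.
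\end{equation}

The proof in \cite{LGLV} has three demanding parts, each of which is replaced here.

The first is the lower bound on the H\"older exponent. It uses oscillation estimates
for the empirical process, together with the uniform convergence of \eqref{series} and
the decomposition of $D-B$ established in \cite{LGLVL}. We obtain the convergence, the
decomposition and the lower bound from the single inequality \eqref{signs}. Applying a
sub-Gaussian bound to the signs once the $V_i$ are fixed is an idea taken from
\cite{LGLV,LGLVL}, and summation by parts is a familiar device for random series (see
\cite{AH} for a multistable instance). The description of exponents through
approximation by jump times, and the upper bound given by the jumps, are Jaffard's
\cite{J97,J99}.

The second is the lower bound on the dimensions. As in \cite{BFJS,Yang}, it rests on the
localized ubiquity theorem of Barral and Seuret \cite{BS}, whose Cantor construction
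requires a delicate non-overlapping condition. We prove the case we need directly
(Lemma \ref{lower}), with a variant of the classical sets defined by digit restrictions
\cite[Section 1.3]{BP}. Points that are too well approximated are not avoided during
the construction, but discarded afterwards as a null set. This way of discarding them
is standard for a constant rate of approximation (see the introduction of \cite{BS});
we apply it to a variable rate.

The third is a Fourier estimate of the probability that an increment falls in a given
window. We estimate the distribution function instead, and subtract. The passage from
these probabilities to the large deviation spectrum follows the outline of \cite{LGLV},
and so does our treatment of the endpoint $h=1/c$ of the Hausdorff spectrum.

Only textbook results are used without proof. The letter $K$ stands for a positive
constant that may change from one occurrence to the next. The points $(V_i,\Gamma_i)$
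form a Poisson process on $[0,1]\times(0,\infty)$ with Lebesgue intensity. Hence, for
an interval $J\subset[0,1]$,
\begin{equation}\label{G}
G(J):=\min\{\Gamma_i:V_i\in J\}\qquad\text{satisfies}\qquad \P(G(J)>y)=e^{-|J|y}.
\end{equation}
We discard once and for all a null event, outside which $\Gamma_i/i\to1$ and the $V_i$
are distinct and dense in $(0,1)$.

\section{Hausdorff multifractal spectra}

The H\"older exponent $h_X(t)$ of a bounded function $X$ is the supremum of the $h\ge0$
such that $|X(s)-P(s)|\le K|s-t|^h$ near $t$ for some polynomial $P$. Its Hausdorff
spectrum is $f_H(h)=\dim_H\{t:h_X(t)=h\}$, where $\dim_H\varnothing=-\infty$.

A dyadic interval of generation $n$ is an interval $[k2^{-n},(k+1)2^{-n})\subset[0,1]$.
Write $G(t,r)=G([t-r,t+r]\cap[0,1])$, and set
\[
\delta(t)=\liminf_{r\to0}\frac{\log G(t,r)}{\log(1/r)},\qquad
M(J,y)=\sum_{i\ge1}\gamma_i\one_{V_i\in J}\one_{\Gamma_i\le y}.
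\]
By monotonicity, $r$ may be restricted to the values $2^{-n}$, so that $\delta$ is
jointly measurable in $t$ and the sample point. In this section, $K$ may depend on the
sample point.

\subsection{Main result}

\begin{theo}[\cite{LGLV}]\label{thH}
Almost surely, $B$ and $D$ have the same Hausdorff spectrum, given for all $h$ by
\[
f_H(h)=\begin{cases}
hd & \text{if } 0\le h\le 1/d,\\
1 & \text{if } 1/d<h<1/c,\\
\dim_H\{t\in[0,1]:\alpha(t)=c\} & \text{if } h=1/c,\\
-\infty & \text{if } h<0 \text{ or } h>1/c.
\end{cases}
\]
\end{theo}

We shall deduce the theorem from five lemmas. Lemmas \ref{expo}, \ref{upper} and
\ref{lower} are deterministic statements about any sample point for which the
conclusion of Lemma \ref{input} holds. This is why all values of $h$ can be handled
at once.

\begin{lem}\label{input}
Almost surely, for all large $n$,
\begin{equation}\label{cover}
G(I)\le n2^n\quad\text{for every dyadic interval $I$ of generation $n$,}
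\end{equation}
and there is $K$ such that, for all intervals $J\subset[0,1]$ and all $y>0$,
\begin{equation}\label{signs}
|M(J,y)|\le K\big(1+\sqrt{|J|y}\,\big)\log(2+y).
\end{equation}
\end{lem}

\begin{lem}\label{expo}
The series \eqref{series} converge uniformly. For every $t\in[0,1]$, we have
$0\le\delta(t)\le1$ and $h_B(t)=h_D(t)=\delta(t)/\alpha(t)$.
\end{lem}

\begin{lem}\label{upper}
For every $p\ge0$, $\dim_H\{t:\delta(t)\le p\}\le p$.
\end{lem}

\begin{lem}\label{lower}
For every dyadic interval $U$ and every continuous $\theta:\overline U\to(0,1]$,
\[
\dim_H\{t\in U:\delta(t)=\theta(t)\}\ge\min\theta .
\]
\end{lem}

\begin{lem}\label{fixed}
Let $A\subset[0,1]$ be a deterministic nonempty compact set. Almost surely,
$\dim_H\{t\in A:\delta(t)=1\}=\dim_HA$.
\end{lem}

\subsection{Proofs of the lemmas and of the theorem}

\begin{proof}[Proof of Lemma \ref{input}]
By \eqref{G}, the probability that \eqref{cover} fails is at most $2^ne^{-n}$, which is
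summable.

For \eqref{signs}, let $A_k(J)=\{i\le k:V_i\in J\}$, and cut $[0,1]$ into $k$ equal
cells. The probability that some cell contains at least $m=\lceil\log k\rceil$ of the
points $V_1,\ldots,V_k$ is at most $k\binom km k^{-m}\le k/m!$, which is less than
$k^{-2}$ for large $k$. An interval $J$ meets at most $k|J|+2$ cells. Thus, almost
surely, for all large $k$ and all $J$,
\[
\#A_k(J)\le(k|J|+2)\log k .
\]
Now condition on $(V_i)$. As $J$ varies, there are at most $k^2$ nonempty sets
$A=A_k(J)$, and Hoeffding's inequality gives, for each of them,
\[
\P\Big(\Big|\sum_{i\in A}\gamma_i\Big|>3\sqrt{\#A\,\log k}\Big)\le2k^{-9/2}.
\]
By the Borel--Cantelli lemma, almost surely, for all large $k$ and all $J$,
\[
\Big|\sum_{i\in A_k(J)}\gamma_i\Big|\le3\sqrt{k|J|+2}\,\log k .
\]
The left side equals $|M(J,y)|$ for $k=\#\{i:\Gamma_i\le y\}$, and this $k$ is at most
$Ky$. The finitely many remaining values of $k$ are absorbed in the constant.
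\end{proof}

\begin{proof}[Proof of Lemma \ref{expo}]
Since $G\ge\Gamma_1$, we have $\delta\ge0$. Since $[t-2^{-n},t+2^{-n}]$ contains a
dyadic interval of generation $n$, \eqref{cover} gives $\delta\le1$.

\smallskip\noindent\emph{Integration by parts.}
Let $g=-\partial_yw$, so that $w(s,\Gamma_i)=\int_{\Gamma_i}^\infty g(s,y)\,dy$. For
$s\in[0,1]$ and $y\ge\Gamma_1$,
\begin{equation}\label{g}
0<g(s,y)\le Ky^{-1-1/\alpha(s)},\qquad
|\partial_sg(s,y)|\le Ky^{-1-1/d}\log(2+y).
\end{equation}
We claim that
\begin{align}
D(t)&=\int_{\Gamma_1}^\infty g(t,y)\,M([0,t],y)\,dy,\label{D}\\
D(t)-B(t)&=\int_0^t\!\int_{\Gamma_1}^\infty\partial_sg(s,y)\,M([0,s],y)\,dy\,ds.\label{DB}
\end{align}
Indeed, both identities are immediate for a single term of the series. They therefore
hold for the $N$-th partial sums, with $M(\cdot,y)$ replaced by
$M(\cdot,\min(y,\Gamma_N))$. This replacement changes nothing for $y\le\Gamma_N$. By
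\eqref{signs} and \eqref{g}, all the integrands are bounded by
$Ky^{-1/2-1/d}\log^2(2+y)$, which is integrable because $d<2$. So the partial sums
converge uniformly, and the claim follows. In particular, $D-B$ is Lipschitz, and both
$B$ and $D$ are c\`adl\`ag with a jump $\gamma_iw(V_i,\Gamma_i)$ at $V_i$. Let $X$ be
either of them, fix $t$, and put $a=\alpha(t)$.

\smallskip\noindent\emph{Upper bound.}
Suppose that $|X(s)-P(s)|\le K|s-t|^h$ near $t$, with $h>0$. For small $r$, the jumps
of $X$ in $[t-r,t+r]$ then have modulus at most $2Kr^h$. Applied to the point $V_i$
at which $G(t,r)$ is attained, this reads
$G(t,r)\ge C_{\alpha(V_i)}(2Kr^h)^{-\alpha(V_i)}$. As $r\to0$, $\alpha(V_i)\to a$, and
so $\delta(t)\ge ha$. Hence $h_X(t)\le\delta(t)/a$.

\smallskip\noindent\emph{Lower bound.}
We may assume $\delta(t)>0$. Take $0<p<\delta(t)$, let $r=|s-t|$ be small, and let
$J=(\min(s,t),\max(s,t)]$. Then $G(J)\ge r^{-p}$, so $M(J,y)=0$ for $y<r^{-p}$. For
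$y\ge r^{-p}$ we have $1+\sqrt{ry}\le2\sqrt{r^py}$, because $p<1$. Replacing $g(s,y)$
by $g(t,y)$ in formula \eqref{D} for $D(s)$ costs at most $Kr$, by \eqref{signs} and
\eqref{g}. Since $D-B$ is Lipschitz,
\begin{align*}
|X(s)-X(t)|&\le Kr+\int_{r^{-p}}^\infty g(t,y)\,|M(J,y)|\,dy\\
&\le Kr+Kr^{p/2}\int_{r^{-p}}^\infty y^{-1/2-1/a}\log(2+y)\,dy
\le Kr^{p/a}\log(1/r).
\end{align*}
Letting $p$ increase to $\delta(t)$ gives $h_X(t)\ge\delta(t)/a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
Let $p<p'<p''$. If $\delta(t)\le p$, there are arbitrarily small $r$ for which some $i$
satisfies $|t-V_i|\le r$ and $\Gamma_i\le r^{-p'}$. Unless $t$ is one of the $V_i$, it
follows that $|t-V_i|\le\Gamma_i^{-1/p'}$ for infinitely many $i$. Since
$\sum_i\Gamma_i^{-p''/p'}<\infty$, the set of such $t$ has dimension at most $p''$.
\end{proof}

The next two proofs use \emph{Billingsley's lemma} \cite[Section 1.4]{BP}. Let $\mu$ be
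a probability measure on $[0,1]$, let $I_n(t)$ be the dyadic interval of generation $n$
containing $t$, and put
\[
\underline d_\mu(t)=\liminf_{n\to\infty}\frac{-\log_2\mu(I_n(t))}{n}.
\]
If $A$ is a Borel set with $\mu(A)>0$, and $\underline d_\mu\ge p$ holds $\mu$-almost
everywhere on $A$, then $\dim_HA\ge p$.

\begin{proof}[Proof of Lemma \ref{lower}]
The sample point is fixed; the only randomness in this proof comes from an auxiliary
fair coin. Choose an integer $k_0\ge1/\min\theta$ such that $k_0!$ exceeds the
generation of $U$ and \eqref{cover} holds for $n\ge k_0!$. We build dyadic intervals
$[0,1)=I_0\supset I_1\supset\cdots$, where step $n$ selects one half $I_n$ of $I_{n-1}$.
\begin{itemize}
\item The first steps are forced, and lead to $U$.
\item On reaching $I_{k!}$, with $k\ge k_0$, let $v_k$ be the point $V_i$ at which
$G(I_{k!})$ is attained, and let $m_k=\lceil k!/\theta(v_k)\rceil$. Note that
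$k!\le m_k\le k\cdot k!<(k+1)!$. The steps $k!<n\le m_k$ are forced: they select the
half containing $v_k$.
\item Every other step is decided by the coin.
\end{itemize}
Let $T$ be the point to which the intervals shrink, and let $\mu$ be its law. There are
infinitely many tosses, so almost surely the left half is selected infinitely often,
and then $I_n=I_n(T)$ for all $n$. Consequently $\mu(U)=1$ and
$\mu(I_n)=2^{-\ell_n}$, where $\ell_n$ is the number of tosses among the first $n$
steps. Moreover $v_k\to T$, so that $k!/m_k\to\theta(T)$.

Since $|T-v_k|\le2^{-m_k}$, \eqref{cover} gives $G(T,2^{-m_k})\le k!\,2^{k!}$. Hence
\begin{equation}\label{half}
\delta(T)\le\theta(T).
\end{equation}
For $k>k_0$ and $k!\le n<(k+1)!$, the number of forced steps among the first $n$ is at
most
\[
m_{k-1}+\min(n,m_k)-k!\le m_{k-1}+n\,(1-k!/m_k).
\]
As $m_{k-1}=O((k-1)!)=o(n)$, we get $\liminf\ell_n/n\ge\theta(T)$, that is,
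\begin{equation}\label{locdim}
\underline d_\mu(T)\ge\theta(T).
\end{equation}

For rationals $0\le p<p'$, the set $\{t\in U:\delta(t)\le p,\ \theta(t)\ge p'\}$ is
$\mu$-null. Otherwise it would have dimension at least $p'$, by \eqref{locdim} and
Billingsley's lemma, contrary to Lemma \ref{upper}. Together with \eqref{half}, this
shows that $\delta=\theta$ $\mu$-almost everywhere. A second application of
\eqref{locdim} and Billingsley's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fixed}]
For fixed $t$, \eqref{G} gives $\P(G(t,2^{-n})\le2^n/n^2)\le2/n^2$. Thus $\delta(t)\ge1$,
and hence $\delta(t)=1$, almost surely. By Fubini's theorem, any deterministic
probability measure $\mu$ on $A$ is almost surely carried by
$A'=\{t\in A:\delta(t)=1\}$. A Dirac mass shows that $A'$ is nonempty. For each rational
$0<p<\dim_HA$, Frostman's lemma \cite[Section 3.1]{BP} provides a probability measure
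$\mu$ on $A$ with $\mu(J)\le K|J|^p$ for all intervals $J$. Then $\dim_HA'\ge p$ by
Billingsley's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thH}]
By Lemma \ref{expo}, both processes have the level sets
$F_h=\{t:\delta(t)=h\alpha(t)\}$, and these are empty unless $0\le h\le1/c$. Lemma
\ref{upper} gives $\dim_HF_h\le\min(1,hd)$. This settles $h=0$, since $V_1\in F_0$.

Let $0<h<1/c$ and $0<p<\min(1,hd)$. The range $[hc,hd]$ of $h\alpha$ meets $(p,1)$, so
$p<h\alpha<1$ on the closure of some dyadic interval. Lemma \ref{lower} with
$\theta=h\alpha$ gives $\dim_HF_h\ge p$. Hence $\dim_HF_h=\min(1,hd)$.

Finally, $F_{1/c}=\{t:\alpha(t)=c,\ \delta(t)=1\}$, and Lemma \ref{fixed} applies. When
$c=d$, it gives the value $1=hd$, as stated.
\end{proof}

\section{Large deviation and Legendre multifractal spectra}

We now turn to the increments of $B$. For $n\ge2$, $0\le j<n$, an interval $W$ and
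$q\in\R$, set
\begin{gather*}
\Delta_{n,j}=B\Big(\frac{j+1}n\Big)-B\Big(\frac jn\Big),\qquad
\beta_{n,j}=\frac{\log|\Delta_{n,j}|}{-\log n},\\
N_n(W)=\#\{j:\beta_{n,j}\in W\},\qquad S_n(q)=\sum_j|\Delta_{n,j}|^q .
\end{gather*}
With $\log0=-\infty$, the large deviation and Legendre spectra are
\begin{gather*}
f_g(\beta)=\lim_{\eps\to0}\liminf_{n\to\infty}
\frac{\log N_n([\beta-\eps,\beta+\eps])}{\log n},\\
f_l(\beta)=\inf_{q\in\R}\,(q\beta+\tau(q)),\qquad
\tau(q)=\liminf_{n\to\infty}\frac{\log S_n(q)}{\log n}.
\end{gather*}
The definition of $f_l$ is not spelled out in \cite{LGLV}; we take the same lower limit
as in $f_g$. We shall see that $\log S_n(q)/\log n$ converges to $\tau(q)$ along the
powers of $2$, so either convention on dyadic grids gives the same $f_l$. With an upper
limit over all integers, the statement about $f_l$ would be false, as the appendix shows.

In this section constants are deterministic, and $x\asymp y$ means $y/K\le x\le Ky$.

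\subsection{Main result}

\begin{theo}[\cite{LGLV}]\label{thG}
Almost surely, the spectra of $B$ are given for all $\beta$ by
\[
f_g(\beta)=f_l(\beta)=\begin{cases}
\beta d & \text{if } 0\le\beta\le1/d,\\
1 & \text{if } 1/d<\beta\le1/c,\\
1+1/c-\beta & \text{if } 1/c<\beta\le1+1/c,\\
-\infty & \text{if } \beta<0 \text{ or } \beta>1+1/c.
\end{cases}
\]
\end{theo}

(The last range is misprinted as $\beta>1/c$ in the statement of \cite{LGLV}.) To see
where the formula comes from, define
\[
\phi(a,\beta)=\min(a\beta,\,1+1/a-\beta),\qquad f(\beta)=\max_{c\le a\le d}\phi(a,\beta).
\]
The function $\phi(a,\cdot)$ rises with slope $a$ up to the value $1$ at $\beta=1/a$,
and then falls with slope $-1$. On $\Lambda=[0,1+1/c]$ we therefore have
$f(\beta)=\min(\beta d,\,1,\,1+1/c-\beta)$, which is the announced spectrum. Note that
$f$ is $2$-Lipschitz on $\R$, concave on $\Lambda$, and positive in the interior of
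$\Lambda$.

\subsection{Estimates for one increment}

\subsubsection{Lemmas}

The first lemma is known \cite[Section 2]{LGLVL}; we recall its short proof.

\begin{lem}\label{cf}
The increments of $B$ over disjoint intervals are independent. The increment over $J$
has characteristic function $\exp(-\int_J|\xi|^{\alpha(s)}ds)$.
\end{lem}

\begin{lem}\label{tails}
Fix $R\ge1$ and write $a=\alpha(j/n)$. Uniformly in $n$, $j$ and $|\beta|\le R$,
\begin{align}
n\,\P(\beta_{n,j}\ge\beta)&\asymp n^{\phi(a,\beta)}\quad\text{if }\beta\ge1/a,\label{small}\\
n\,\P(\beta_{n,j}\le\beta)&\asymp n^{\phi(a,\beta)}\quad\text{if }\beta\le1/a.\label{large}
\end{align}
\end{lem}

\subsubsection{Proofs}

\begin{proof}[Proof of Lemma \ref{cf}]
Keep only the terms of $B$ with $\Gamma_i\le L$. The points $(V_i,\Gamma_i,\gamma_i)$
form a Poisson process, so the increments over disjoint intervals are then independent
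compound Poisson variables, with characteristic functions
\[
\exp\Big(-\int_J\int_0^L\big(1-\cos(\xi w(s,y))\big)\,dy\,ds\Big).
\]
Let $L\to\infty$. With $a=\alpha(s)$, the substitution $x=|\xi|w(s,y)$ and an
integration by parts turn the inner integral into
$C_a|\xi|^a\int_0^\infty x^{-a}\sin x\,dx=|\xi|^a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tails}]
Let $J=(j/n,(j+1)/n]$, $\Delta=\Delta_{n,j}$ and $\Psi(\xi)=\int_J|\xi|^{\alpha(s)}ds$.
Since $|\alpha(s)-a|\le K/n$ on $J$, we have, for $|\beta|\le R$,
\begin{equation}\label{freeze}
n^{\beta\alpha(s)}\asymp n^{a\beta}\quad(s\in J),\qquad\Psi(n^\beta)\asymp n^{a\beta-1}.
\end{equation}

\emph{Small increments.} The variable $n^{1/a}\Delta$ has characteristic function
$e^{-\psi}$, where $\psi(\xi)=\Psi(n^{1/a}\xi)$. By \eqref{freeze}, $\psi(1)\asymp1$.
Also $\psi(\xi)\le\psi(1)$ for $|\xi|\le1$, and $\psi(\xi)\ge\psi(1)|\xi|$ for
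$|\xi|\ge1$. By Fourier inversion, $n^{1/a}\Delta$ thus has a density $\rho$ with
$\rho\le K$, $|\rho'|\le K$ and $\rho(0)\ge1/K$. It follows that
$\P(n^{1/a}|\Delta|\le x)\asymp x$ for $0<x\le1$. Taking $x=n^{1/a-\beta}$ gives
\eqref{small}. We also see that $\Delta$ has no atoms.

\emph{Large increments.} The truncation inequality
$\P(|\Delta|>2/u)\le u^{-1}\int_{-u}^u(1-\E e^{i\xi\Delta})\,d\xi$ yields
\[
\P(|\Delta|\ge n^{-\beta})\le2\Psi(2n^\beta)\le8\Psi(n^\beta)\le Kn^{a\beta-1}.
\]
For the converse we use L\'evy's sign-flipping argument. Let $i$ be the index at which
$G(J)$ is attained. Given $(V_k)$, $(\Gamma_k)$ and all the signs except $\gamma_i$, at
least one of the two values of $\gamma_i$ makes $|\Delta|\ge w(V_i,\Gamma_i)$. By
\eqref{freeze}, $w(V_i,\Gamma_i)\ge n^{-\beta}$ as soon as $G(J)\le n^{a\beta}/K$.
Hence, by \eqref{G},
\[
\P(|\Delta|\ge n^{-\beta})\ge\tfrac12\big(1-\exp(-n^{a\beta-1}/K)\big)\asymp n^{a\beta-1}
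\]
when $a\beta\le1$. This proves \eqref{large}.
\end{proof}

\subsection{Counting increments and determination of the spectra}

\subsubsection{Lemmas}

\begin{lem}\label{count}
Let $W=[u,v]$ with $u<v$. Then $\log\E N_n(W)/\log n\to\max_Wf$. If the interior of $W$
meets $\Lambda$, then also $\log N_n(W)/\log n\to\max_Wf$ almost surely.
\end{lem}

\begin{lem}\label{range}
Almost surely, for every $\eps>0$ and every large enough power of two $n$, all the
$\beta_{n,j}$ lie in $(-\eps,1+1/c+\eps)$.
\end{lem}

\subsubsection{Proofs}

\begin{proof}[Proof of Lemma \ref{count}]
Let $a=\alpha(j/n)$, and let $b$ be the point of $W$ nearest to $1/a$, at which
$\phi(a,\cdot)$ attains its maximum over $W$. Then
$n\,\P(\beta_{n,j}\in W)\le Kn^{\phi(a,b)}$: this is trivial if $b=1/a$, and follows
from Lemma \ref{tails} otherwise.

Put $\ell=(v-u)/2$. One of the points $b\pm\ell$, say $b'$, belongs to $W$. The points
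$b$ and $b'$ lie on the same side of $1/a$ (possibly $b=1/a$), and
$\phi(a,b')\le\phi(a,b)-\ell$. Subtracting the estimates of Lemma \ref{tails} at $b$
and $b'$ gives
\[
n\,\P(\beta_{n,j}\in W)\ge K^{-1}n^{\phi(a,b)}-Kn^{\phi(a,b)-\ell}.
\]
Therefore, for large $n$,
\[
\E N_n(W)\asymp\frac1n\sum_{j=0}^{n-1}n^{\Phi(j/n)},\qquad
\Phi(t)=\max_{\beta\in W}\phi(\alpha(t),\beta).
\]
The function $\Phi$ is continuous and its maximum is $\max_Wf$. For each $\eps>0$, a
proportion of the $\Phi(j/n)$ bounded away from zero lies within $\eps$ of this
maximum. The first assertion follows.

If the interior of $W$ meets $\Lambda$, then $\max_Wf>0$, so $\E N_n(W)$ grows like a
positive power of $n$. Now $N=N_n(W)$ is a sum of independent indicators, and
Chernoff's inequality gives $\P(|N-\E N|\ge\E N/2)\le2e^{-\E N/12}$. The
Borel--Cantelli lemma yields the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{range}]
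By Lemma \ref{tails}, the probability that some $\beta_{n,j}$ falls outside this
interval is at most $Kn^{-c\eps}+Kn^{-\eps}$. This is summable over the powers of two,
and it suffices to consider rational $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thG}]
Call a compact interval \emph{admissible} if its endpoints are rational and its
interior meets $\Lambda$. We work on the almost sure event on which Lemma \ref{range}
holds and Lemma \ref{count} holds for all admissible intervals.

If $\beta\notin\Lambda$, Lemma \ref{range} gives $f_g(\beta)=-\infty$. If
$\beta\in\Lambda$, squeeze $[\beta-\eps,\beta+\eps]$ between two admissible intervals
that contain $\beta$ in their interiors and shrink to $\beta$ as $\eps\to0$. Lemma
\ref{count} and the continuity of $f$ give $f_g(\beta)=f(\beta)$.

Next, fix any $q\in\R$ and write $S_n(q)=\sum_jn^{-q\beta_{n,j}}$. Keeping only the
terms with $\beta_{n,j}$ in a short admissible interval around $\beta\in\Lambda$ shows
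that $\tau(q)\ge f(\beta)-q\beta$. Conversely, cover a neighbourhood of $\Lambda$ by
finitely many admissible intervals $W$ of length at most $\eps$, and pick
$\beta_W\in W\cap\Lambda$. By Lemmas \ref{range} and \ref{count}, along the powers of two,
\[
S_n(q)\le\sum_WN_n(W)\,n^{-q\beta_W+|q|\eps}
\le\sum_Wn^{f(\beta_W)-q\beta_W+(2+|q|)\eps+o(1)} .
\]
Hence $\tau(q)=\max_{\beta\in\Lambda}(f(\beta)-q\beta)$, and this is a true limit along
the powers of two. Since $f$ is concave and continuous on $\Lambda$, Legendre duality
gives $f_l=f$ on $\Lambda$ and $f_l=-\infty$ elsewhere.
\end{proof}

\section*{Appendix}

The following lemma is not used above. It only explains the choice of the limit in the
definition of $\tau$.

\begin{lem}
Let $\bar\tau(q)=\limsup_n\log S_n(q)/\log n$, where $n$ runs over all integers, and
let $1+1/c<b<2+1/c$. Almost surely, $\inf_q(qb+\bar\tau(q))\ge0$, although
$f_g(b)=-\infty$.
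\end{lem}

\begin{proof}
Let $Z_m$ count the pairs $(n,j)$ with $m\le n<2m$ for which the event
$\{|\Delta_{n,j}|\le n^{-b}\}$ occurs. Lemma \ref{count} with $W=[b,b+1]$ gives
$\E Z_m\ge m^{2+1/c-b-o(1)}$. Two of these events are independent unless their
intervals overlap, and each interval overlaps at most $3m$ others. If two distinct
intervals overlap, the longer one contains an interval $J$ of length at least
$1/(8m^2)$ that is disjoint from the shorter one. By Lemma \ref{cf} and Fourier
inversion, the increment over $J$ has a density bounded by $K|J|^{-1/c}\le Km^{2/c}$.
Given the increments outside $J$, the event attached to the longer interval thus has
probability at most $Km^{2/c-b}$. Since $c>1$, we obtain
\[
\operatorname{Var}Z_m\le(1+Km^{1+2/c-b})\,\E Z_m=o\big((\E Z_m)^2\big).
\]
So $\P(Z_m=0)\to0$, and almost surely $Z_m>0$ for infinitely many $m$. This gives
$\bar\tau(q)\ge-qb$ for all $q<0$. For $q\ge0$, we have $\bar\tau(q)\ge\tau(q)\ge f(0)=0$.
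\end{proof}

\end{document}
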